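\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\rem}{\medskip\noindent{\em Remark}.\hspace{2mm}}
\def\fg{\mathfrak g}\def\fb{\mathfrak b}\def\fe{\mathfrak e}\def\fl{\mathfrak l}
\def\fn{\mathfrak n}\def\fp{\mathfrak p}\def\fs{\mathfrak s}\def\fu{\mathfrak u}
\def\fsl{\mathfrak{sl}}\def\fso{\mathfrak{so}}\def\fsp{\mathfrak{sp}}
\def\ug{\overline{\mathfrak g}}\def\uG{\overline G}
\def\cB{\mathcal B}\def\cE{\mathcal E}\def\cF{\mathcal F}\def\cG{\mathcal G}
\def\cK{\mathcal K}\def\cM{\mathcal M}\def\cO{\mathcal O}\def\cW{\mathcal W}
\def\cX{\mathcal X}\def\bO{\mathbf O}
\def\CC{\mathbb C}\def\DD{\mathbb D}\def\PP{\mathbb P}\def\TT{\mathbb T}\def\ZZ{\mathbb Z}
\def\l{\lambda}\def\om{\omega}\def\eps{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
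\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{Nilpotent centralizers and the holes in Vogel's plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lie algebra $\fe_{7\frac12}$ is the centralizer of a minimal nilpotent element
of $\fe_8$. We show that its dimension formulas are instances of a Weyl dimension
formula for a large class of nilpotent centralizers, which includes all those of
type $A$. As an application we fill the last hole in the positive part of Vogel's
plane: the point of dimension $156$ is the centralizer of a nilpotent element of
type $2A_1$ in $\fe_8$. The proof uses Hodge modules on the flag variety, and no
computer calculation.
\end{abstract}

\maketitle

\section{Introduction}

The dimension formulas of \cite{del,cdm} for the exceptional series take integer
values at a parameter which belongs to no simple Lie algebra. Landsberg and Manivel
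accounted for it by a non-reductive algebra $\fe_{7\frac12}$ of dimension $190$.
They proved that the Cartan powers of its adjoint representation have the predicted
dimensions, along with similar formulas for the intermediate subalgebras of $\fe_6$
and $\fe_7$ \cite[Theorems 7.1--7.3]{LM}. Each formula is checked separately, by
branching and computer evaluation, and they ask how far such formulas remain valid.
Mkrtchyan later listed the points of Vogel's plane with a similar integrality
property \cite{mk}. One of them, called $X_1$, has dimension $156$ and was left
without a Lie algebra.

An intermediate Lie algebra is the centralizer of a long root vector. In this paper
we replace the root vector by a regular nilpotent element of an arbitrary Levi
subalgebra.

Let $\uG$ be a simply connected complex simple group, $P=LU$ a standard parabolic
subgroup, and $f$ a regular nilpotent element of $\fl$. Let $G\subset\uG$ be the
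centralizer of $f$, with Lie algebra $\fg$. The connected center $S$ of $L$ is a
maximal torus of $G$. We let $R$ denote the weights of $S$ in $\fg\cap\fu$, counted
with multiplicities; they play the role of positive roots.

Let $\Lambda_P$ be the set of dominant weights orthogonal to the roots of $L$, and
$\rho_P$ the sum of the fundamental weights in $\Lambda_P$. For $\l\in\Lambda_P$,
let $W_\l$ be the irreducible $\ug$-module with highest weight line $\ell_\l$.
We define the highest weight module $V_\l$ as in \cite[\S5.2]{LM}, and compare its
dimension with the Weyl product $\Pi(\l)$:
$$V_\l=U(\fg)\ell_\l\subset W_\l,\qquad
\Pi(\l)=\prod_{\mu\in R}\frac{(\l+\rho_P,\mu)}{(\rho_P,\mu)}.$$

\begin{theorem}\label{main}
Suppose that the orbit of $f$ is special and that the centralizer of $f$ in the
adjoint group is connected. There is a positive integer $m=m(P)$ with the following
properties.
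\begin{enumerate}
\item For all $\l\in\Lambda_P$,
$$\Pi(\l)\le \dim V_\l\le m\,\Pi(\l).$$
If $\l\in\rho_P+\Lambda_P$, then $\dim V_{k\l}\sim m\,\Pi(k\l)$ as $k\to\infty$.
Thus Weyl's formula $\dim V_\l=\Pi(\l)$ holds for all $\l$ if and only if $m=1$.
\item We have $m=1$ whenever
\begin{equation}\label{bal}
\sum_{\mu\in R}(\rho_P,\mu)=(\rho_P-w_0\rho_P,\rho_P).
\end{equation}
\end{enumerate}
\end{theorem}

We call $P$ {\it balanced} when \eqref{bal} holds. The hypotheses are satisfied,
with a balanced $P$, by every nilpotent element of $\fsl_N$, every very even
nilpotent element of $\fso_{2N}$, the minimal nilpotent elements of
$\fe_6,\fe_7,\fe_8$, and the orbit $2A_1$ of $\fe_8$. The three minimal orbits
cover the modules of \cite[Theorems 7.1--7.3]{LM} with $a=6$. The orbit $2A_1$
gives the missing point $X_1$.

To state this, normalize Vogel's parameters by $\alpha=-2$ and put $b=\beta/2$,
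$c=\gamma/2$, $h=\beta+\gamma-2$. By \cite{LMuniv}, the Cartan powers of a simple
Lie algebra have dimensions
\begin{equation}\label{univ}
\dim\fg^{(k)}=\frac{2k+h-1}{h-1}\,\frac{(h-1)_k\,(h-b)_k\,(h-c)_k}{k!\,(b)_k\,(c)_k},
\end{equation}
where $(a)_k=a(a+1)\cdots(a+k-1)$. Following \cite{mk}, call a point
{\it Diophantine} if the quantum analogue of the case $k=1$,
$$\frac{[h+1]\,[h-b]\,[h-c]}{[1]\,[b]\,[c]},\qquad [a]=\sinh(at),$$
has no poles for $t\in\CC$. For a centralizer $\fg$, we let
$\fg^{(k)}\subset S^k\fg$ be the submodule generated by the $k$-th power of a highest
root vector of its reductive part.

\begin{theorem}\label{vogel}
For every Diophantine point with $\beta,\gamma>0$ and $h>2$, there is a nilpotent
element $f$ of a simple Lie algebra $\ug$ whose centralizer $\fg$ satisfies
\eqref{univ} for all $k\ge0$. Either one can take $f=0$, or, up to exchanging $\beta$
and $\gamma$, the point is in the following table.
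$$\begin{array}{cccc}
(\beta,\gamma)&\ug&f&\dim\fg\\[1mm]
(1,n+\frac52)&\fsp_{2n+2}&\text{minimal}&(n+1)(2n+1)\\
(6,10)&\fe_7&A_1&99\\
(10,16)&\fe_8&A_1&190\\
(8,14)&\fe_8&2A_1&156
\end{array}$$
\end{theorem}

The list of points is Mkrtchyan's, and the first three lines are in \cite{LM}. We
have not found the last line in the literature.

Weyl type formulas for classical intermediate Lie algebras are due to Proctor
\cite{proc} and Shtepin \cite{shtepin}. For $\fe_{7\frac12}$, Lee, Sun and Wang
introduced a Weyl vector and conjectured a Weyl type formula for an infinite family
of modules \cite{lsw}. We obtain $V_\l$ from the generic fibre of the associated graded
of a simple highest weight $\ug$-module. The relation between such fibres and Springer
fibres goes back to Joseph \cite{jos} and Chang \cite{chang}. Our main external tool is
the vanishing theorem of Davis and Vilonen \cite{dv}. The idea of combining it with
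duality to get Cohen--Macaulay modules comes from Davis and Mason-Brown \cite{dmb}.

\subsection*{Overview} In \S2 we define the flag variety of a centralizer. In \S3 we
prove a surjectivity theorem for sections of Hodge modules, which will show that our
modules are cyclic. In \S4 we construct a rank one sheaf on the flag variety of $G$
and compute the characters of its spaces of sections. Theorem \ref{main} is proved in
\S5, together with a character formula and a Borel--Weil theorem. Examples and
counterexamples are given in \S6, and Theorem \ref{vogel} is proved in \S7.

\medskip\noindent{\it Notation}: We fix $T\subset B\subset P$, and $B^-$ is the opposite
Borel subgroup, with nilradical $\fn^-$. The Weyl group is $\cW$, and $w_0,w_L$ are
the longest elements of $\cW$ and of the Weyl group of $L$. Roots and fundamental
weights $\om_i$ are numbered as in Bourbaki. An invariant form identifies $\ug$ with
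its dual, and places $\Lambda_P$ inside the Lie algebra $\fs$ of $S$. We write
$\cB=\uG/B$ and $n=\dim\cB$, except in Theorem \ref{vogel}. The line bundle $\cO(\l)$
has space of sections $W_\l^*$ when $\l$ is dominant.

\section{Flag varieties of centralizers}

The hypotheses of Theorem \ref{main} are in force until the end of \S5. We choose $f$
in $\fn^-\cap\fl$ and denote its $\uG$-orbit by $\bO$. Let $o$ be the base point of
$\uG/P$. The {\it flag variety} of $G$ is
$$X=\overline{G\cdot o}\subset\uG/P.$$
It is irreducible by the connectedness hypothesis, and has dimension $|R|$. The linear
span of its image in $\PP W_\l$ is $\PP V_\l$. Hence $V_\l^*$ is the image of the
restriction map $W_\l^*\to H^0(X,\cO(\l))$.

\begin{lemma}\label{orbit}
\begin{enumerate}
\item The orbit $\Omega=B^-\cdot f$ is open in $\overline\bO\cap\fn^-$. The weights of
$S$ in its conormal space in $\fn^-$ at $f$ are the elements of $R$.
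\item If $f\in g\fp$, and the image of $f$ in the Levi quotient of $g\fp$ is regular,
then $gP\in G\cdot o$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator ${\rm ad}f$ preserves the summands of $\ug=\fu^-\oplus\fl\oplus\fu$, and
$[\fb^-\cap\fl,f]=\fn^-\cap\fl$. Therefore
$$[\ug,f]\cap\fn^-=[\fb^-,f],\qquad [\ug,f]\cap\fp=[\fp,f].$$
So $\Omega$ is open in $\bO\cap\fn^-$, and $P\cdot f$ is open in $\bO\cap\fp$. The normal
space to $\Omega$ is $\fu^-/[f,\fu^-]$, whose dual is $\fg\cap\fu$. This proves (1).

In (2), after multiplying $g$ on the right by an element of $L$, we may suppose that
$g^{-1}f\in f+\fu$. A one-parameter subgroup of $S$ contracts this point to $f$, so it
belongs to the open set $P\cdot f$. Thus $gp\in G$ for some $p\in P$.
\end{proof}

\section{Hodge sheaves}

\subsection{Background}
Regard a mixed Hodge module $\cM$ on $\cB$ as a filtered left $\mathcal D$-module, and put
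$$\cG(\cM)=\gr^F\cM\otimes\cO(-\rho).$$
This is a coherent sheaf on $T^*\cB$, which we call a {\it Hodge sheaf}. We forget its
grading. We use the following results.

\smallskip
(H1) \cite{sa1,sa2,lau} The functor $\cG$ is exact. On derived categories, $\gr^F$
commutes with external products, proper direct images and non-characteristic inverse
images, through the usual correspondences of cotangent bundles. If $\cM$ is the
intersection cohomology module of a subvariety, then $\DD\cG(\cM)\simeq\cG(\cM)[n]$,
where $\DD$ is Grothendieck--Serre duality (see \cite[Lemme 5.1.13]{sa1}).

\smallskip
(H2) \cite[Theorem 1.3]{dv} On the flag variety of any reductive group, and for every
dominant weight $x$, we have $H^i(F_p\cM\otimes\cO(x-\rho))=0$ for $i>0$ and all $p$.
Hence $\cG=\cG(\cM)$ satisfies
$$H^i(\cG(x))=0\quad(i>0),\qquad H^0(\cG(x))=\gr\,\Gamma(\cB,\cM\otimes\cO(x-\rho)).$$

\smallskip
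Let $j_w:O_w\to\cB\times\cB$ be the $\uG$-orbit of pairs in relative position $w$. Identify
$T^*(\cB\times\cB)$ with $T^*\cB\times T^*\cB$, changing the sign on one factor. For a simple
reflection $s$, let $Z'_s$ be the reduced union of the conormal bundles of $\overline O_s$
and of the diagonal $O_1$. The integral transform $\TT_s$ with kernel $\cO_{Z'_s}$ is an
autoequivalence of $D^b{\rm Coh}(T^*\cB)$, and also of the $\uG$-equivariant derived
category \cite{br}. The latter contains Bezrukavnikov's standard and costandard exotic
sheaves $\Delta_\nu,\nabla_\nu$, indexed by all weights. Writing $\Hom^i_{\uG}$ for
equivariant morphisms, they have the following properties \cite{bez}, \cite[\S\S2--3]{mr}.

\smallskip
(E1) Let $\nu^-$ and $\nu^+$ be the antidominant and dominant weights in $\cW\nu$. Then
$\Delta_{\nu^-}=\cO(\nu^-)$ and $\nabla_{\nu^+}=\cO(\nu^+)$. The object $\Delta_\nu$ is
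obtained from $\cO(\nu^-)$, and $\nabla_\nu$ from $\cO(\nu^+)$, by applying a composition
$\TT_{s_1}^{-1}\cdots\TT_{s_k}^{-1}$ along a reduced word.

\smallskip
(E2) The $\Delta_\nu$ and the $\nabla_\nu$ are dual full exceptional collections. Thus
$\Hom^i_{\uG}(\Delta_\eta,\nabla_\nu)=0$ unless $\eta=\nu$ and $i=0$, and every object $\cK$ is a
finite iterated extension of the objects
$\Hom^i_{\uG}(\cK,\nabla_\nu)^*\otimes\Delta_\nu[i]$.

\smallskip
(E3) If $\eta$ lies in the convex hull of $\cW\nu$, is congruent to $\nu$ modulo the root
lattice, and is not in $\cW\nu$, then $\Hom^i_{\uG}(\cO(\eta),\nabla_\nu)=0$ for all $i$.

\subsection{Multiplication of sections}
The next lemma is known to experts; compare \cite{tan,dmb}. We include the proof to
fix the twists.

\begin{lemma}\label{braid}
Convolution with $j_{s*}\cO$ is a right exact functor $I_s$ on the derived category of mixed
Hodge modules, and $\cG(I_s\cM)\simeq\TT_s\,\cG(\cM)$.
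\end{lemma}

\begin{proof}
The functor $I_s$ is the shifted inverse image along one projection $O_s\to\cB$, followed by
the direct image along the other. These maps are smooth and affine, so $I_s$ is right exact.

The diagonal is a smooth divisor in the smooth variety $\overline O_s$, so the Hodge filtration
of $j_{s*}\cO$ is given by the order of the pole. Its associated graded is therefore the
pull-back to $Z'_s$ of
$$\om_{\overline O_s}(O_1)\otimes\om_{\cB\times\cB}^{-1}=\cO(\rho,\rho)|_{\overline O_s}.$$
Hence $\cG(j_{s*}\cO)=\cO_{Z'_s}$. Since this kernel is $\uG$-equivariant, the tensor product
occurring in the convolution is non-characteristic. Now apply (H1). On the factor which is
integrated out, the two twists by $\cO(-\rho)$ supply the canonical bundle required by the
direct image formula.
\end{proof}

\begin{lemma}\label{van}
Let $\cG$ be a Hodge sheaf, $x$ a dominant weight and $\nu$ any weight. For $i>0$,
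$$\Ext^i_{T^*\cB}(\Delta_\nu,\cG)=0\qquad\text{and}\qquad H^i(\nabla_\nu(x))=0.$$
\end{lemma}

\begin{proof}
By (E1), the first group is $H^i\big((\TT_{s_k}\cdots\TT_{s_1}\cG)(-\nu^-)\big)$. By Lemma
\ref{braid}, the cohomology sheaves of $\TT_{s_k}\cdots\TT_{s_1}\cG$ are Hodge sheaves and
sit in degrees $\le0$. Since $-\nu^-$ is dominant, (H2) gives the vanishing.

Next write $\nabla_\nu=\TT_{s_1}^{-1}\cdots\TT_{s_k}^{-1}\cO(\nu^+)$ with a reduced word, and put
$w=s_k\cdots s_1$. As $j_w$ is affine, $j_{w!}\cO$ is a mixed Hodge module. The kernels
$j_{s!}\cO$ and $j_{s*}\cO$ are inverse for convolution, up to a Tate twist. So
$I_{s_k}\cdots I_{s_1}$, applied in the second variable, sends $j_{w!}\cO$ to a Tate twist of
$j_{1*}\cO$, whose Hodge sheaf is the structure sheaf of the diagonal. Lemma \ref{braid} for
$\uG\times\uG$ then shows that $\cG(j_{w!}\cO)$ is the kernel of
$\TT_{s_1}^{-1}\cdots\TT_{s_k}^{-1}$. Thus
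$$H^i(\nabla_\nu(x))=H^i\big(\cG(j_{w!}\cO)(\nu^+,x)\big),$$
and this vanishes by (H2) for $\uG\times\uG$.
\end{proof}

The proof of the following theorem is modelled on the use of excellent filtrations in the
theory of $B$-modules \cite{vdk}.

\begin{theorem}\label{surj}
Let $\cG$ be a Hodge sheaf. Let $x,\l$ be dominant weights such that the stabilizer of $x$ in
$\cW$ fixes $\l$. Then the multiplication map
$$W_\l^*\otimes H^0(\cG(x))\longrightarrow H^0(\cG(x+\l))$$
is surjective.
\end{theorem}

\begin{proof}
Twisting the tautological inclusion, we get an exact sequence of equivariant vector bundles on
$T^*\cB$,
\begin{equation}\label{taut}
0\to\cO(-x-\l)\to W_\l\otimes\cO(-x)\to\cK\to0.
\end{equation}
It is enough to prove that $\Ext^1(\cK,\cG)=0$. We claim that
\begin{equation}\label{claim}
\Hom^i_{\uG}(\cK,\nabla_\nu)=0\qquad\text{for all $i>0$ and all $\nu$}.
\end{equation}

The middle term of \eqref{taut} has this property by Lemma \ref{van}. The first term is
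$\Delta_{-x-\l}$. By (E2) and the long exact sequence, \eqref{claim} holds for $\nu\ne-x-\l$.

Now let $\nu=-x-\l$. The bundle $\cK$ is filtered by line bundles $\cO(-x-\eta)$, where
$\eta\ne\l$ is a weight of $W_\l$. The weight $x+\eta$ lies in the convex hull of $\cW(x+\l)$.
If it had the same length as $x+\l$, we would have $\eta\in\cW\l$ and $(x,\eta)=(x,\l)$. Then
$\eta$ would be conjugate to $\l$ under the stabilizer of $x$, hence equal to $\l$. So (E3)
applies to each of these line bundles, and \eqref{claim} is proved.

By (E2), $\cK$ is an iterated extension of objects $\Delta_\nu[i]$ with $i\le0$. For these,
$\Ext^1(\Delta_\nu[i],\cG)=\Ext^{1-i}(\Delta_\nu,\cG)=0$ by Lemma \ref{van}.
\end{proof}

\section{A square root of the canonical sheaf}

\subsection{Construction}
Let $C_v=B^-vB/B$ be the Schubert cell of codimension $\ell(v)$. From now on $\cM$ is the
intersection cohomology module of $\overline C_{w_L}$, and $\cG=\cG(\cM)$. For
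$x\in\rho_P+\Lambda_P$ put
$$M_x=\Gamma(\cB,\cM\otimes\cO(x-\rho)),\qquad A_x=H^0(\cG(x))=\gr M_x.$$
Since $\cM$ and its Hodge filtration are $B^-$-equivariant, $A_x$ is a finitely generated
$B^-$-equivariant $\CC[\fn^-]$-module.

In the Grothendieck group, write $[\cM]=\sum_vc_v[\mathcal H_v]$, where $\mathcal H_v$ is the local
cohomology module of $C_v$. The twisted sections of $\mathcal H_v$ have the character of a
Verma module, so
\begin{equation}\label{chM}
\ch A_x=\ch M_x=\frac{\sum_vc_v\,e^{\rho-vx}}{\prod_{\phi>0}(1-e^{\phi})},
\end{equation}
the product being over the positive roots of $\ug$. The integers $c_v$ satisfy
\begin{equation}\label{cv}
c_{w_L}=1,\qquad c_v=0\ \text{ unless }v\ge w_L,\qquad c_v=c_{v^{-1}}.
\end{equation}
To see the last equality, note that $c_v$ is, up to a sign depending only on $\ell(v)$, the
Euler characteristic along $B^-vB$ of the intersection complex of
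$\overline{B^-w_LB}\subset\uG$. The anti-automorphism of $\uG$ which fixes $T$ and exchanges
$B$ and $B^-$ maps $B^-vB$ to $B^-v^{-1}B$, and $w_L^{-1}=w_L$.

By Beilinson--Bernstein localization and \eqref{chM}, $M_x$ is the simple module of lowest
weight $\rho-x$. As $x$ is dominant, its annihilator is a maximal ideal. The roots orthogonal to
$x$ are those of $L$. By \cite[\S5 and Appendix]{bv}, the associated variety of this ideal is
therefore the closure of the dual of the Richardson orbit ${\rm Ind}_{L^\vee}^{\uG^\vee}(0)$,
and this Richardson orbit is the dual of $\bO$. A special orbit is its own double dual, so
\begin{equation}\label{supp}
{\rm Supp}\,A_x\subset\overline\bO\cap\fn^-.
\end{equation}
This is the only use we make of the hypothesis that $\bO$ is special.

\begin{proposition}\label{sheaf}
There is a torsion free Cohen--Macaulay sheaf $\cE$ of rank one on $X$, isomorphic to
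$\mathcal Hom(\cE,\om_X)$, with the following property. For $x\in\rho_P+\Lambda_P$, the module
$A_x$ is, near $f$, a vector bundle on the reduced variety $\Omega$. Its fibre at $f$ is
$$E_x=H^0(X,\cE(x)),$$
and $H^i(X,\cE(x))=0$ for $i>0$.
\end{proposition}

\begin{proof}
Consider the proper map $\pi:T^*\cB\to\uG/P\times\ug$, and let $\cF=\pi_*\cG$. Taking $x$ very
ample on $\uG/P$, we deduce from (H2) and Serre's theorems that $R^i\pi_*\cG=0$ for $i>0$, and
from \eqref{supp} that the support of $\cF$ lies over $\overline\bO\cap\fn^-$. Duality commutes
with $R\pi_*$, so (H1) gives $\DD\cF\simeq\cF[n]$. In particular $\cF$ is Cohen--Macaulay of
pure dimension $n$.

We now determine the support of $\cF$ over the open set $\Omega$. Let
$$\cX=B^-\cdot(X\times\{f\})\subset\uG/P\times\Omega.$$
It is a homogeneous bundle over $\Omega$ with fibre $X$. By Lemma \ref{orbit}, it is
irreducible of dimension $n$.

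The preimage $Y$ of $\fn^-$ in $T^*\cB$ is the union of the conormal bundles of the cells
$C_v$, and the support of $\cG$ is a union of components of $Y$. The fibre of $\pi$ through a
point $(gB,\xi)$ is the Springer fibre of the image $\bar\xi$ of $\xi$ in the Levi quotient of
$g\fp$. It is a point if $\bar\xi$ is regular, and is connected of positive dimension otherwise.
Moreover $Y$ is a union of such fibres.

Let $Y'$ be a component of $Y$ with $\dim\pi(Y')=n$. A general point of $Y'$ lies on no other
component, so it is isolated in its fibre. Hence $\bar\xi$ is regular there. It follows that
$Y'\to\pi(Y')$ is birational, and that no other component has the same image. If $\pi(Y')$
meets $\uG/P\times\Omega$, its general point belongs to $\cX$ by Lemma \ref{orbit}(2), so
$\pi(Y')$ is the closure of $\cX$.

There is thus at most one such component. The conormal variety of $C_{w_L}$ is one, since it
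contains the point $(w_LB,f)$, where $\bar\xi$ is regular. It has multiplicity one in the
characteristic cycle of $\cM$. So, over $\Omega$, the sheaf $\cF$ has support $\cX$, generic
length one, and no embedded points. It is therefore a torsion free sheaf of rank one on the
reduced variety $\cX$.

Being $B^-$-equivariant, this sheaf is induced from its restriction $\cE$ to the fibre $X$.
The properties of $\cE$ follow from those of $\cF$, because $\Omega$ is smooth and homogeneous
and $H^i(\cF(x))=H^i(\cG(x))$.
\end{proof}

\subsection{Characters}
For $x,y\in\fs$, define
$$N(x,y)=\sum_{v\in\cW}c_v\,e^{(vx,y)}.$$
By \eqref{cv}, we have $N(x,y)=N(y,x)$. For $x\in\rho_P+\Lambda_P$, let $\chi_x$ be the character
of the $S$-module $E_x^*$ multiplied by $e^\rho$, considered as a function on $\fs$.

\begin{proposition}\label{char}
For $x\in\rho_P+\Lambda_P$ and $y\in\fs$,
$$N(x,y)=\chi_x(y)\prod_{\mu\in R}\big(1-e^{-(\mu,y)}\big).$$
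\end{proposition}

\begin{proof}
Choose a finite $T$-equivariant free resolution $\CC[\fn^-]\otimes F_\bullet$ of $A_x$. By
\eqref{chM},
$$\sum_i(-1)^i\ch F_i=\sum_vc_v\,e^{\rho-vx}.$$
The point $f$ is fixed by $S$. Taking the fibre of the resolution at $f$, we see that the
restriction of the left hand side to $S$ is $\sum_i(-1)^i\ch{\rm Tor}_i(A_x,\CC_f)$. By
Proposition \ref{sheaf}, ${\rm Tor}_i(A_x,\CC_f)$ is the tensor product of $E_x$ with the $i$-th
exterior power of the conormal space of $\Omega$. Lemma \ref{orbit}(1) now gives
$$\sum_vc_v\,e^{\rho-vx}|_S=\ch E_x\prod_{\mu\in R}(1-e^\mu).$$
Evaluate this identity at $-y$.
\end{proof}

\section{Dimension formulas}

We define
$$m=\dim E_{\rho_P}.$$

\begin{proof}[Proof of Theorem \ref{main}]
Let $x=\l+\rho_P$. As in Weyl's classical argument, we use the symmetry
$N(x,t\rho_P)=N(\rho_P,tx)$. By Proposition \ref{char} it reads
\begin{equation}\label{trick}
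\chi_x(t\rho_P)\prod_{\mu\in R}\big(1-e^{-t(\rho_P,\mu)}\big)
=\chi_{\rho_P}(tx)\prod_{\mu\in R}\big(1-e^{-t(x,\mu)}\big).
\end{equation}
Dividing by $t^{|R|}$ and letting $t$ tend to $0$, we get
\begin{equation}\label{dimE}
\dim E_x=m\,\Pi(\l).
\end{equation}

Next consider $N(\rho_P,t\rho_P)$ as a linear combination of functions $e^{ta}$. The exponents
$a=(v\rho_P,\rho_P)$ lie between $(w_0\rho_P,\rho_P)$ and $(\rho_P,\rho_P)$. The upper value is
attained only when $v$ is in the Weyl group of $L$, so its coefficient is $1$ by \eqref{cv}. On
the other hand,
$$N(\rho_P,t\rho_P)=\chi_{\rho_P}(t\rho_P)\prod_{\mu\in R}\big(1-e^{-t(\rho_P,\mu)}\big).$$
The first factor has nonnegative coefficients with sum $m$, and its leading coefficient must be
$1$. In particular $m\ge1$. The extreme exponents of the product over $R$ differ by
$\sum_\mu(\rho_P,\mu)$. If \eqref{bal} holds, this difference is already the length of the whole
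interval. Then the first factor has a single term, and $m=1$. This proves (2).

Apply Theorem \ref{surj} to the weights $\rho_P$ and $\l$. It gives a surjection
$W_\l^*\otimes A_{\rho_P}\to A_x$ of $\CC[\fn^-]$-modules. On the fibres at $f$ this is
multiplication of sections on $X$, so it factors through a surjection
\begin{equation}\label{mult}
V_\l^*\otimes E_{\rho_P}\longrightarrow E_x.
\end{equation}
With \eqref{dimE}, this yields $\dim V_\l\ge\Pi(\l)$.

Let $\sigma$ be a nonzero element of $E_{\rho_P}$. Since $X$ is irreducible and $\cE$ is torsion
free of rank one, $\sigma$ defines an injection $\cO_X\to\cE(\rho_P)$ whose cokernel has smaller
support. So $V_\l^*$ injects into $E_x$, and $\dim V_\l\le m\,\Pi(\l)$. Finally, if $\l$ is ample
on $\uG/P$, then $V_{k\l}^*=H^0(X,\cO(k\l))$ for large $k$. Its codimension in $E_{k\l+\rho_P}$
is $O(k^{|R|-1})$, while $\Pi(k\l)$ has degree $|R|$. This completes the proof of (1).
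\end{proof}

When $m=1$, more of the classical theory carries over.

\begin{theorem}\label{bw}
Suppose that $m=1$, and let $\l\in\Lambda_P$.
\begin{enumerate}
\item The variety $X$ is Gorenstein, with $\om_X=\cO_X(-2\rho_P)$.
\item $H^0(X,\cO(\l))=V_\l^*$, and $H^i(X,\cO(\l))=0$ for $i>0$.
\item As functions of $y\in\fs$,
$$\ch V_\l=\frac{N(\l+\rho_P,y)}{N(\rho_P,y)},\qquad
N(\rho_P,y)=e^{(\rho_P,y)}\prod_{\mu\in R}\big(1-e^{-(\mu,y)}\big).$$
\item If $V_\l[j]$ is the eigenspace of $\rho_P\in\fs$ for the eigenvalue $(\l,\rho_P)-j$, then
$$\sum_jq^j\dim V_\l[j]=\prod_{\mu\in R}\frac{1-q^{(\l+\rho_P,\mu)}}{1-q^{(\rho_P,\mu)}}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
The map \eqref{mult} is now bijective for all $\l$, so $\sigma:\cO_X\to\cE(\rho_P)$ is an
isomorphism. Then (1) and (2) follow from Proposition \ref{sheaf}. The character
$\chi_{\rho_P}$ is a single exponential, which is $e^{\rho_P}$ by comparison of leading terms in
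Proposition \ref{char}. By \eqref{mult}, $\chi_{\l+\rho_P}=e^{\rho_P}\ch V_\l$. This gives (3),
and (4) is \eqref{trick} with $q=e^{-t}$.
\end{proof}

\section{Examples}

The orbits in \S\S6.1--6.3, and the one in \S7.1, are special and have connected centralizers
in the adjoint group \cite[Chapters 6 and 8]{cm}. So we only have to check \eqref{bal}.

\subsection{Type $A$}
Let $f\in\fsl_N$ be any nilpotent element. Order the sizes of its Jordan blocks so that
$n_1\le n_r\le n_2\le n_{r-1}\le\cdots$, and let $P$ have diagonal blocks $n_1,\dots,n_r$. The
weight $\eps_i-\eps_j$, $i<j$, has multiplicity $\min(n_i,n_j)$ in $R$. Up to an additive
constant, $\rho_P$ takes the value $-i$ on the $i$-th block.

The nonempty sets $J_t=\{i:n_i\ge t\}$, $t\ge1$, are intervals, and the numbers
$a_t=\min J_t+\max J_t$ are equal to $r+1$ or $r+2$. Index the coordinates of $\CC^N$ by the
pairs $(i,t)$ with $i\in J_t$. The permutation $(i,t)\mapsto(a_t-i,t)$ reverses the order of
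the coordinates of $\rho_P$, since $i<i'$ implies $a_t-i\ge a_{t'}-i'$. Hence
$$(\rho_P-w_0\rho_P,\rho_P)=\sum_t\sum_{i\in J_t}i(2i-a_t)
=\sum_t\ \sum_{i<j\text{ in }J_t}(j-i),$$
and $P$ is balanced. If $\l$ takes the value $\l_i$ on the $i$-th block, we obtain
$$\dim V_\l=\prod_{i<j}\Big(\frac{\l_i-\l_j+j-i}{j-i}\Big)^{\min(n_i,n_j)}.$$
For blocks of equal size and $\l$ a multiple of a fundamental weight, $V_\l$ is a Demazure
module of a current algebra, and this dimension is known \cite{fl}.

\subsection{Very even orbits}
In $\fso_{2N}$, take $L$ of type $GL_{n_1}\times\cdots\times GL_{n_r}$, with even
$n_1\le\cdots\le n_r$. Then $R$ consists of the $\eps_i\pm\eps_j$, $i<j$, with multiplicity
$n_i$, and of the $2\eps_i$ with multiplicity $n_i/2$. Their sum is
$\sum_in_i(2r-2i+1)\eps_i$. This is the restriction of $2\rho_P$ to $\fs$, since $\rho_P$ takes the
value $r-i+\frac12$ on the $i$-th block. As $w_0=-1$, $P$ is balanced.

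\subsection{Intermediate Lie algebras}
Let $\ug=\fe_6,\fe_7$ or $\fe_8$, with roots of square length $2$, and let $\alpha_4$ be the only
simple root of $L$. Then $\fg$ is the intermediate Lie algebra of $\ug$, and
$\rho_P=\rho-\om_4=-w_0\rho_P$. The elements of $R$ are the restrictions of the positive roots
$\phi$ with $(\phi,\alpha_4)\le0$. The other positive roots are $\alpha_4$ and the
$\phi+\alpha_4$ with $\phi>0$ and $(\phi,\alpha_4)=-1$. So \eqref{bal} becomes
$$\sum_{\phi>0,\ (\phi,\alpha_4)=-1}(\phi,\rho_P)=2(\om_4,\rho)-2(\om_4,\om_4).$$
Grouping the roots $\phi$ according to their coefficient on $\alpha_4$, the two sides are
$$\begin{array}{lrcl}
\fe_6:&7+16+7&=&2(21-6),\\
\fe_7:&10+27+24+11&=&2(48-12),\\
\fe_8:&14+40+54+50+33+19&=&2(135-30).
\end{array}$$
Weyl's formula therefore holds for all dominant $\l$ in which $\om_4$ does not occur. The modules
of \cite[\S7]{LM} correspond to the multiples of $\om_8$ for $\fe_8$, of $\om_1,\om_7,\om_6$ for
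$\fe_7$, and of $\om_1$ or $\om_6$ for $\fe_6$.

\subsection{Two counterexamples}
The integer $m$ can be larger than one. For $\fsl_5$ and the blocks $(2,1,2)$, in this order,
$\Pi(\om_2)=9/2$ is not an integer.

The hypothesis that the orbit be special cannot be dropped. For a long root vector in $\fsp_4$
we have $X=\PP^2\subset\PP^3$ and $R=\{\eps,2\eps\}$. Then $\dim V_{k\om_1}=\binom{k+2}2$ is
smaller than $\Pi(k\om_1)=(k+1)^2$ for $k>0$.

\section{The holes in Vogel's plane}

\subsection{The algebra of dimension $156$}
The roots of $\fe_8$ are the $\pm\eps_i\pm\eps_j$ and the $\frac12\sum\pm\eps_i$ with an even
number of minus signs. Consider the weight
$$x_0=(11,8,7,4,3,1,0,0).$$
No signed sum of its first six coordinates is zero, so the roots orthogonal to $x_0$ are
$\pm\eps_7\pm\eps_8$. Let $P$ be the parabolic subgroup defined by $x_0$. Then $f$ has type $2A_1$
and $\fs=\CC^6$.

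Each weight space of $S$ in $\fu$ is a module over a principal $\fsl_2\subset\fl$, and contributes
to $R$ the number of its irreducible summands. Thus $R$ consists of
\begin{itemize}
\item the $30$ weights $\eps_i\pm\eps_j$, $i<j\le6$;
\item the $6$ weights $\eps_i$, each counted twice;
\item the $32$ spin weights $\frac12(\pm\eps_1\pm\cdots\pm\eps_6)$ which are positive on $x_0$.
\end{itemize}
In particular $\dim\fg=8+2\cdot74=156$. The reductive part of $\fg$ is $\fso_{13}$, and as a
module over it
$$\fg=\fso_{13}\oplus\CC^{64}\oplus(\CC^{13}\oplus\CC),$$
where $\CC^{64}$ is the spin module.

The values on $x_0$ of the spin weights in $R$ are
\begin{gather}
2,3,5,6,6,7,9,9,10,10,12,13,13,14,16,17,\label{spin}\\
1,1,1,2,2,2,2,3,4,5,5,5,6,6,8,9,\notag
\end{gather}
according as the first two signs agree or differ. So six distinct elements of $R$ take the value
$1$: three spin weights, together with $\eps_2-\eps_3$, $\eps_4-\eps_5$ and $\eps_6$. Since $x_0$ is
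integral, they must be the restrictions of the six simple roots outside $L$. Therefore
$x_0=\rho_P$. The three families above contribute
$$238+68+214=520=2(x_0,x_0)$$
to the left hand side of \eqref{bal}, and $P$ is balanced.

\begin{theorem}\label{X1}
Let $\fg$ be the centralizer of a nilpotent element of type $2A_1$ in $\fe_8$, and put
$$Q(x)=\prod_{i}x_i^2\ \prod_{i<j}(x_i^2-x_j^2)\ \prod_{\pm}(x_1\pm x_2\pm\cdots\pm x_6).$$
For all $\l$ in the six-parameter family $\Lambda_P$, we have
$\dim V_\l=Q(\l+x_0)/Q(x_0)$. In particular, for all $k\ge0$,
$$\dim\fg^{(k)}=\frac{2k+19}{19}\,
\frac{\binom{k+12}k\binom{k+15}k\binom{k+18}k}{\binom{k+3}k\binom{k+6}k},$$
which is \eqref{univ} for $(\beta,\gamma)=(8,14)$.
\end{theorem}

\begin{proof}
The first formula is Theorem \ref{main}. The highest root of $\fe_8$ is
$\theta=\eps_1+\eps_2$. It belongs to $\Lambda_P$, and $(\theta,x_0)=19$. Apart from $\theta$ itself,
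the elements $\mu\in R$ which are not orthogonal to $\theta$ have $(\theta,\mu)=1$. They are:
\begin{itemize}
\item the $\eps_1\pm\eps_j$, $j>2$, with values $4,7,8,10,12,14,15,18$ on $x_0$;
\item the $\eps_2\pm\eps_j$, $j>2$, with values $1,4,5,7,9,11,12,15$;
\item $\eps_1$ and $\eps_2$ twice each, with values $11,11,8,8$;
\item the sixteen spin weights whose values are listed in \eqref{spin}.
\end{itemize}
These $36$ values form the three strings $[1,18]$, $[4,15]$ and $[7,12]$. Hence
$$\dim V_{k\theta}=\frac{2k+19}{19}\prod_{j=1}^{18}\frac{k+j}j\prod_{j=4}^{15}\frac{k+j}j
\prod_{j=7}^{12}\frac{k+j}j,$$
which is the stated expression. The root space of $\theta$ lies in $\fg$, so $V_\theta\subset\fg$.
The formula gives $\dim V_\theta=156$, so $V_\theta=\fg$. Finally, $V_{k\theta}$ is the submodule of
$S^k\fg$ generated by the $k$-th power of this root space, that is, $\fg^{(k)}$.
\end{proof}

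\rem The agreement with Vogel's formulas goes beyond the Cartan powers. For
$\l=\eps_1+\eps_2+\eps_3+\eps_4$, the highest weight of the $3875$-dimensional module of $\fe_8$,
the theorem gives $\dim V_\l=1989$. This is the value at $(-2,8,14)$ of Vogel's formula for the
component $Y_2(\beta)$ of $S^2\fg$ (see \cite[\S1]{LMuniv}).

\subsection{Proof of Theorem \ref{vogel}}
We first recover the relevant part of Mkrtchyan's list. We may suppose that $0<b\le c$, and
$h>2$ means that $b+c>2$. Say that $a$ divides $a'$ if $a'/a\in\ZZ$. At a Diophantine point there
is no pole at $t=i\pi/a$ for $a=1,b,c$. So each of $1,b,c$ divides one of the positive numbers
$$h+1=2b+2c-1,\qquad h-b=b+2c-2,\qquad h-c=2b+c-2.$$
In particular $c$ divides $2b-1$, $b-2$ or $2b-2$. These numbers lie strictly between $-c$ and
$2c$, so one of them is $0$ or $c$. There are three cases.

\smallskip
{\it Case $b\in\{\frac12,1,2\}$.} Divisibility by $1$ forces $4c\in\ZZ$ when $b=\frac12$, and
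$2c\in\ZZ$ otherwise. We get the points of $\fsp_{4c-4}$, $\fsl_{2c}$ and $\fso_{2c+4}$, where the
symplectic algebra may be odd.

\smallskip
{\it Case $c=2b-2$.} Here $b\ge2$, and $b$ divides $4$, $5$ or $6$. So
$b=2,\frac52,3,4,5,6$. These are the points of $\fso_8,\mathfrak f_4,\fe_6,\fe_7$, the point
$(\beta,\gamma)=(10,16)$, and the point of $\fe_8$.

\smallskip
{\it Case $c=2b-1$.} Here $b>1$, and $b$ divides $3$ or $4$. So $b=\frac43,\frac32,2,3,4$. These are
the points of $\fg_2,\fso_7,\fso_{10}$, and the points $(6,10)$ and $(8,14)$.

\smallskip
For the simple Lie algebras we take $f=0$ and apply \cite[Theorem 1.2]{LMuniv}. The odd symplectic
algebras are treated in the remark which ends \cite[\S7]{LM}. The points $(10,16)$ and $(6,10)$ are
the case $a=6$ of \cite[Theorems 7.1 and 7.2]{LM}. The remaining point is Theorem \ref{X1}. \qed

\medskip
We have not classified the parabolic subgroups with $m=1$. Nor does Theorem \ref{main} apply to
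non-special orbits, among which are the minimal orbits of types $B$, $C$, $F$ and $G$.

\smallskip\noindent{\it Question}: The Davis--Vilonen theorem holds for real twists. Can it be
used to obtain product formulas, with shifted linear factors, for the centralizers of non-special
nilpotent elements?

\end{document}
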